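# Nonlinear synchronization of phase waves in the relaxation limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a diffusively coupled medium of relaxation oscillators recovers from large phase mismatches, uniformly in the timescale separation $\varepsilon$ and in up to three space dimensions. The results cover the FitzHugh–Nagumo system in its entire oscillatory regime. Any slowly varying phase whose local wave speed exceeds the trigger speed remains a phase wave and follows an explicit viscous eikonal equation, also after shocks have formed. On a torus, the solution converges to a wave train or to the homogeneous oscillation. Mismatches comparable to the period are removed on the time scale $\varepsilon^{-2}/\log(1/\varepsilon)$, much faster than the scale $\varepsilon^{-8/3}$ given by spectral theory. For general kinetics, synchronization is decided by a single Airy multiplier, and the alternative is a period-doubling instability. The proof combines a nonlocal law for successive firing times with a cone argument that replaces the missing maximum principle.

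## 1 Introduction

Diffusion tends to bring neighboring oscillators into step. For relaxation oscillators this process is very uneven, because they respond to their neighbors mostly during the brief approach to a fold. We study its cumulative effect over many cycles, starting far from synchrony. We give background in §1.1, introduce the model in §1.2, and state our results in §1.3 and §1.4.

### 1.1 Phenomenology of large phase mismatches

**What the spectrum predicts.** Avery, Carter, de Rijk, and Scheel [3] ask how fast such a medium synchronizes and how synchronization can fail. They prove that the one-dimensional phase waves of the FitzHugh–Nagumo system, constructed in [8], are spectrally stable with effective diffusivity of order $\varepsilon^{2/3}$. Modulations on the natural length scale $1/\varepsilon$ then relax linearly on the time scale $\varepsilon^{-8/3}$. They expect the diffusivity to be positive much more generally, and they find a finite-wavelength instability numerically in a modified system. They announce a separate treatment of homogeneous oscillations.

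**What it leaves open.** Nonlinear stability follows for each fixed $\varepsilon$ from [1,4], without control of the basin of attraction as $\varepsilon\to0$. Modulation theory and diffusive stability theory [9,10,12] likewise concern a fixed system, as do the recent results on invasion fronts [5,6]. Passage through a fold in a PDE is studied in [11], by Galerkin approximation on a bounded domain.

None of these results describes an $\varepsilon$-independent phase profile as $\varepsilon\to0$. Such a profile contains a continuum of wave vectors and forms shocks, and each oscillator passes through an unbounded number of folds before the profile changes.

### 1.2 Relaxation oscillations and phase waves

We consider
$$u_t=\Delta u+f(u)-w,\qquad w_t=\varepsilon G(u,w),\qquad G(u,w)=g(u)-\gamma w,\tag{1.1}$$
for $x\in\mathbb R^d$, $d\le3$, with $f,g$ smooth, $g'\ge0$, and $\gamma>0$.

The function $f$ has exactly two critical points: a nondegenerate minimum $u_1^-$ and a nondegenerate maximum $u_2^->u_1^-$. Each value $w_j=f(u_j^-)$ is attained again at a point $u_j^+$ on the opposite outer branch. We set $G_j^\pm=G(u_j^\pm,w_j)$ and assume $G_1^-<0<G_2^-$. The FitzHugh–Nagumo system has $f(u)=u(u-a)(1-u)$ and $g(u)=u-a$, and the last assumption then describes its oscillatory regime.

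**The homogeneous oscillation.** The following facts are classical [14,16]. The kinetics have a periodic orbit $\Gamma=(U,W)$, whose return map is a contraction on an $\varepsilon$-independent section. Its period satisfies $\varepsilon P=P_0+O(\varepsilon^{2/3})$, where $P_0$ is the period of the reduced flow. The orbit jumps from $u_j^-$ to $u_j^+$ at height $w_j+O(\varepsilon^{2/3})$. At times at least $\varepsilon^{-3/4}$ from the jumps, it follows the reduced flow with error $O(\varepsilon^{1/3})$.

**The trigger speed.** The equation $u_t=u_{xx}+f(u)-w_j$ has monotone fronts between $u_j^-$ and $u_j^+$ exactly for speeds at or above a positive minimal speed. Above that speed they approach $u_j^-$ along a center manifold [2,8]. Let $c_*$ be the larger of the two minimal speeds. For FitzHugh–Nagumo, $c_*=\sqrt{(1-a+a^2)/2}$ separates trigger waves from phase waves.

**The Airy multiplier.** Let $-\Omega$ be the largest zero of $\mathrm{Ai}$, and set
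$$r_j=-\frac{G_j^-}{G_j^+}>0,\qquad \beta_j=\big|\tfrac12f''(u_j^-)G_j^-\big|^{1/3},\qquad E(z)=\int_0^\infty e^{-zs}\frac{\mathrm{Ai}(s-\Omega)^2}{\mathrm{Ai}'(-\Omega)^2}\,ds .$$
Here $E$ is the Laplace transform of a probability density with mean $2\Omega/3$; see [3, Appendix C]. Define
$$M(k)=\prod_{j=1,2}\Big((1+r_j)E\big(|k|^2/\beta_j\big)-r_j\Big),\qquad D=\frac{2\Omega}3\sum_{j=1,2}\frac{1+r_j}{\beta_j},\qquad b=\frac23(2+r_1+r_2).$$
For FitzHugh–Nagumo, $M$ is the leading term of the main formula of [3]. Our stability condition is
$$|M(k)|<1\quad\text{for all }k\neq0.\tag{S}$$
It holds throughout the oscillatory FitzHugh–Nagumo regime by [3]. We include a short verification in Appendix B.

### 1.3 Main result and consequences

Write $\Lambda=\log(1/\varepsilon)$. We measure phases in units of time, so one cycle has length $P\sim1/\varepsilon$. A state $(u,w)$ is *$N$-close to the phase $\theta$* if there is a $\theta'$ with
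$$|\theta'-\theta|\le N,\qquad |u-U(\theta')|\le N\varepsilon^{2/3},\qquad |w-W(\theta')|\le N\varepsilon .$$

**Theorem 1.1 (Main result).** *Assume* (S) *and fix $0<p_0<p_1<1/c_*$. There are $C,c>0$ such that the following holds for all small $\varepsilon$, with $T_\varepsilon=\exp(\varepsilon^{-c})$. Let $\Phi_0\in C^2(\mathbb R^d)$ satisfy*
$$|\nabla\Phi_0|\le p_0,\qquad|\nabla^2\Phi_0|\le\varepsilon^{1/3}\Lambda^2 .$$
*Let the initial data $(u_0,w_0)\in C^2$ be everywhere $\Lambda^2$-close to $\Phi_0$, with $|\nabla u_0|+|\nabla w_0|\le1/\varepsilon$.*

(i) Persistence. *For $t\le T_\varepsilon$, the solution of* (1.1) *is everywhere $\Lambda^C$-close to a phase $\Phi(x,t)$ with $|\nabla\Phi|\le p_1$.*

(ii) Phase equation. *On this time interval, $|\Phi-\Psi|\le\Lambda^C+C\varepsilon t$, where*
$$\Psi_t=1+\frac{D}{P_0}\,\varepsilon^{2/3}\Delta\Psi+\frac b{P_0}\,\varepsilon\Lambda\,|\nabla\Psi|^2,\qquad\Psi(\cdot,0)=\Phi_0.\tag{1.2}$$

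(iii) Synchronization. *Suppose that the data and $\Phi_0(x)-P\,\mathbf k\cdot x/L$ are $L\mathbb Z^d$-periodic, with $\mathbf k\in\mathbb Z^d$ and $L\le T_\varepsilon$. Then* (i) *and* (ii) *hold for all $t\ge0$. As $t\to\infty$, the solution converges uniformly and exponentially to a periodic function of $t-p\cdot x$, where $p=-(1+o(1))P\mathbf k/L$. If $\mathbf k=0$, the limit is a translate of $\Gamma$.*

No bound is imposed on the size of $\Phi_0$. We do not quantify the rate in (iii), which depends on $\varepsilon$ and $L$. The time needed to remove a macroscopic mismatch is explicit, however.

**Corollary 1.2 (Time scale of synchronization).** *Assume* (S). *Let $\varphi\in C^2(\mathbb R^d)$ satisfy $P_0|\nabla\varphi|<1/c_*$, and let $\varphi(X)-\mathbf k\cdot X$ be $\mathbb Z^d$-periodic for some $\mathbf k\in\mathbb Z^d$. Take the initial data $\Gamma(P\varphi(\varepsilon x))$. Then at time $t=T/(\varepsilon^2\Lambda)$, uniformly for bounded $T>0$,*
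$$\frac{\Phi(x,t)-t}{P}=\max_{X}\Big(\varphi(X)-\frac{|\varepsilon x-X|^2}{4bT}\Big)+O(\Lambda^{-1}).$$
*At this time and at all later times, the spatial oscillation of $\Phi/P-\varepsilon\mathbf k\cdot x$ is at most $d/(16bT)+O(\Lambda^{-1})$.*

**Comparison: linear relaxation.** Reducing a mismatch by a fixed factor therefore takes a time of exact order $\varepsilon^{-2}/\log(1/\varepsilon)$. For $\mathbf k=0$, the medium adopts the phase of its most advanced oscillator to leading order. Linear diffusion would select the average phase and would need a time of order $\varepsilon^{-8/3}$.

There is no conflict with [3]. The diffusion coefficient in (1.2) agrees with the curvature of the spectral curve computed there. It dominates the nonlinear term only for mismatches below a fraction $\varepsilon^{2/3}/\Lambda$ of a period.

**Technical approach.** We record the times $S_n(x)$ at which the oscillator at $x$ crosses a section. The Feynman–Kac formula on the slow branches and barriers in the jumps give the law
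$$S_{n+1}=P+M(-i\varepsilon^{-1/6}\nabla)S_n-b\Lambda|\nabla S_n|^2+O(1).$$
Its kernel is not positive, so the law does not propagate gradient bounds. We recover them from a cone of positive solutions to the linearized equation.

Several ingredients have antecedents. The ratios $r_j$ appear in fast threshold modulation [17], and the form of (1.2) is classical [15]. Our dyadic estimate for the cone is modeled on the logarithmic velocity bound for Lagrangian minimizers in [13]. The final contraction follows Birkhoff's idea [7].

### 1.4 Rigidity at large scales and failure of synchronization

We always have $D>0$, which confirms the rigidity expected in [3] for the class (1.1). Moreover, $M(k)<1$ for $k\ne0$, so (S) can fail only through $M\le-1$. Both the stability condition and the bound on the slope are sharp, apart from the cases of equality.

**Theorem 1.3.** *Fix $m\ge2$ and $p\in\mathbb R^d$, and let $\varepsilon$ be small.*

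(i) Period doubling. *Suppose that $\min M=M(k_*)<-1$ and $|p|<1/c_*$. For a suitable $\theta_0$, take the data $\Gamma\big(\theta_0-p\cdot x+\Lambda\cos(\varepsilon^{1/6}k_*\cdot x)\big)$. The modulation is multiplied by $M(k_*)+o(1)$ in each cycle until, within $O(\log\Lambda)$ cycles, the solution ceases to be $\Lambda^m$-close to $\theta_0+t-p\cdot x$. This case occurs for the cubic $f$ and suitable sigmoidal $g$.*

(ii) Triggering. *If $|p|>1/c_*$, then no solution is $\Lambda^m$-close to $t-p\cdot x$ on $\mathbb R^d\times[0,P]$.*

### 1.5 Outline of the paper

In §2 we reduce Theorem 1.1 to three propositions. A single cycle is analyzed in §3 and the long-time dynamics in §4. Theorem 1.3 is proved in §5. The appendices contain estimates for ordinary differential equations and convolution kernels.

## 2 Setup and strategy of proof

We use the scales
$$\ell=\varepsilon^{-1/6},\qquad R=\ell\Lambda^4,\qquad\tau=\varepsilon^{-1/100}.$$
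The letter $\eta$ denotes $\Lambda^C\tau^{-1/2}$, where $C$ may grow from line to line. We write $O(\varepsilon^\infty)$ for terms smaller than every power of $\varepsilon$, and $\mathbb B(x,r)$ for balls. An *affine phase* is a function $\theta=\theta_0+t-p\cdot x$ with $|p|\le p_1$. Constants are uniform in $p$ and $\varepsilon$.

### 2.1 The oscillation and the fronts

When discussing one jump, we shift the phase so that $U(0)$ is its midpoint. We make it an upward jump by applying $(u,w)\mapsto(-u,-w)$ if necessary, set $F=f-w_j$, and drop the index $j$. Along $\Gamma$, we abbreviate $G(\theta)=G(\Gamma(\theta))$ and write $s=s(\theta)$ for the time remaining until the next jump. Define
$$\kappa=-\frac{\varepsilon G}{U'},\qquad \nu_\theta(dr)=\kappa(\theta-r)\exp\Big(-\int_{\theta-r}^\theta\kappa\Big)\,dr .$$

**Lemma 2.1.** *At distance at least $\tau/8$ from the jumps, $\kappa>0$ and*
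$$|U'|\asymp s^{-2}+\sqrt{\varepsilon/s},\qquad|U''|\lesssim\varepsilon+s^{-3},\qquad f'(U)\le Cs^{-1}-c\sqrt{\varepsilon s}.\tag{2.1}$$
*If also $s\lesssim\varepsilon^{-1/3}\Lambda$, then $|U'''|\lesssim\Lambda^2(\varepsilon+s^{-3})/s$. On $[0,\varepsilon^{-1/3}\Lambda]$, the measure $\nu_{-\tau}$ is within $O(\eta)$ in total variation of the probability density proportional to $\mathrm{Ai}(\varepsilon^{1/3}\beta r-\Omega)^2$.*

Let $V=V_p$ be the increasing solution of $V'-|p|^2V''=F(V)$ with $V(\pm\infty)=u^\pm$ and $V(0)=U(0)$.

**Lemma 2.2.** *We have $V'\asymp F(V)$, $|V''|\lesssim V'/(1+\theta_-)$ with $\theta_-=\max\{-\theta,0\}$, and*
$$V_p^{-1}(u)-V_0^{-1}(u)=-|p|^2\log F(u)+O(1)\qquad\text{for }u\le V(0).\tag{2.2}$$
*For $|\theta|\lesssim\tau$, we have $U(\theta)=V_0(\theta+O(\varepsilon^{1/2}))+O(\varepsilon^{2/3})$. On $[-2\tau,2\tau]$ there are functions $\chi_0,\chi_1,\chi_2$ with*
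$$\chi_i'-|p|^2\chi_i''-F'(V)\chi_i=(V')^i,\qquad 1\lesssim\chi_0\lesssim1+\tau^3V',\quad 0<\chi_1\lesssim\tau V',\quad\chi_2\asymp V'.$$
*Their first two derivatives obey the same upper bounds.*

In particular, $V'\asymp(1+|\theta|)^{-2}$ for $\theta\le0$, and $V'$ decays exponentially for $\theta\ge0$. On $|\theta|\lesssim\tau$, the profiles $U$ and $V$ agree up to a shift $O(\Lambda)$ and an additive error $O(\varepsilon^{2/3})$. Both lemmas are proved in Appendix A.

### 2.2 Convolution operators

Let $A$ and $E_j$ be the convolution operators with symbols $M(\ell k)$ and $E(\ell^2|k|^2/\beta_j)$. Put $\rho=r_1r_2$, $K=A-\rho$, and $K_j=A^j-\rho^j$. The slow branches contribute the operator
$$B_0=\exp\Big(-\oint\big[\gamma+g'(u)(|f'(u)|-\Delta)^{-1}\big]\,d\sigma\Big),$$
where we integrate over one cycle of the reduced flow in slow time $\sigma$. Since $d\sigma=f'(u)\,du/G$, the kernel of $B_0$ is a finite even measure with finite first moment. Its mass is $\rho$, because $d\log|G|=(g'/f'-\gamma)\,d\sigma$. In particular, $\rho<1$.

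Let $B$ be obtained from $B_0$ by moving the mass outside $\mathbb B(0,\ell)$ to the origin. Then $\|B-B_0\|\lesssim1/\ell$ in total variation. The next lemma is proved in Appendix B.

**Lemma 2.3.** *We have $\|B^j\|\lesssim e^{-cj}$ and $\|(B-\rho)K\|\lesssim1/\ell$. Under* (S), *for every fixed $\lambda$ and all $j\ge1$,*
$$\|\nabla^iK_j\|_j\lesssim(\ell\sqrt j)^{-i}\quad(i=0,1,2),\qquad\|K_j-e^{jD\ell^2\Delta}\|_j\lesssim 1/j,$$
*where $\|\cdot\|_j$ is the $L^1$ norm of the kernel with weight $\exp(\lambda|x|/(\ell\sqrt j))$.*

We often apply these operators to functions known only on a ball much larger than the range of the kernel. Such functions are extended by zero after subtracting an affine part. The choice of ball matters only at order $O(\varepsilon^\infty)$.

### 2.3 Three propositions

For the whole cycle, we place the origin of the phase in the middle of the left slow branch. For a solution close to a phase, let $S_n(x)$ be the time at which $w(x,\cdot)$ crosses $W(0)$ with phase near $nP$. This crossing is transverse.

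For a solution $\mathbf y=(y,\varepsilon Y)$ of the linearization of (1.1) about $(u,w)$, set
$$\|\mathbf y\|=|y|+|Y|,\qquad h_n(x)=\frac{Y}{G(u,w)}\Big|_{(x,S_n(x))}.$$
Then $h_n=1$ for $\mathbf y=\partial_t(u,w)$, and $h_n=-\partial_{\mathbf e}S_n$ for a directional derivative $\mathbf y=\partial_{\mathbf e}(u,w)$.

**Proposition 2.4 (One cycle).** *Let $\Lambda\le N_0\le N\le\Lambda^C$. Suppose that a solution is $N$-close to an affine phase $\theta$ on $\mathcal Z=\mathbb B(x_0,3R)\times[t_1,t_2]$, where $t_2-t_1\le10P$. Condition* (S) *is not assumed.*

(i) *If the solution is $N_0$-close at time $t_1$, then it is $CN_0$-close on $\mathbb B(x_0,R)\times[t_1,t_2]$.*

*Now let $t_1+\varepsilon^{-1/2}\le S_n(x_0)\le t_2-P/2$.*

(ii) *If $|\theta(x,S_n(x))-nP|\le N_0$ on $\mathbb B(x_0,3R)$, then the conclusion of* (i) *holds for $t\ge S_n(x_0)$.*

(iii) *If $S_{n+1}(x_0)\le t_2$, then at $x_0$*
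$$S_{n+1}=P+(B+K)S_n-b\Lambda|p|^2+O(1),\qquad h_{n+1}=(B+K)h_n+O\big(\eta\sup\nolimits_{\mathcal Z}\|\mathbf y\|\big).\tag{2.3}$$

(iv) *For $S_n(x_0)\le t\le t_2$, we have $\|\mathbf y(x_0,t)\|\lesssim\sup_{\mathbb B(x_0,3R)}|h_n|+\eta\sup_{\mathcal Z}\|\mathbf y\|$.*

For the long-time analysis we take $N=\Lambda^{11}$ and consider the following property on an interval $[0,t_*]$.

> **(H)** For every $x_0$ and every $t_0\le t_*$, the solution is $N$-close to some affine phase on $\mathbb B(x_0,R)\times[(t_0-P)_+,t_0]$.

If one state is $N$-close to two phases, they differ by $O(N)$ modulo $P$. Indeed, $|W'|\gtrsim\varepsilon$ near the slow branches, including their ends, and $|U'|\gtrsim1$ elsewhere.

The phases in (H) can therefore be chosen to agree up to $O(N)$ on overlaps, and with $\Phi_0$ at $t=0$. This fixes the labels $n$. Comparing overlapping cylinders shows that (H) holds, with $CN$ in place of $N$, on cylinders larger by any fixed factor. It also gives
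$$|S_{n+1}-S_n-P|\lesssim N,\qquad|S_n(x)-S_n(x')|\lesssim N+|x-x'|,\qquad|S_n-nP+\Phi_0|\lesssim N(1+\varepsilon S_n).\tag{2.4}$$

**Proposition 2.5 (Persistence).** *In the setting of Theorem 1.1,* (H) *holds with $t_*=2T_\varepsilon$, and for all $t_*$ in the periodic case. The slopes satisfy $|p|\le\bar p+o(1)$, where $\bar p=(p_0+p_1)/2$. For $S_n\ge2\Lambda^2P$, with $p$ the local slope,*
$$S_{n+1}=P+AS_n-b\Lambda|p|^2+O(1).\tag{2.5}$$

**Proposition 2.6 (Locking).** *In the periodic case there is $p\in\mathbb R^d$ such that $\nabla S_n-p$ and $\nabla(u,w)+p\,\partial_t(u,w)$ tend to zero uniformly and exponentially.*

### 2.4 Proof of Theorem 1.1

Let $\widehat S_n$ be a radial mollification of $S_n$ at scale $L_1=\ell\Lambda^{10}$. By (H), $S_n$ is within $CN(r/R)^2$ of an affine function on balls of radius $r\in[R,CL_1]$. Hence $\widehat S_n-S_n=O(\Lambda^C)$, and $\nabla\widehat S_n$ is within $\Lambda^C/\ell$ of the nearby slopes. Together with (2.4), we also get
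$$\ell^4|\nabla^4\widehat S_n|\lesssim\frac{\ell^4N}{R^2L_1^2}\ll1,\qquad|\nabla^i(\widehat S_{n+1}-\widehat S_n-P)|\lesssim NL_1^{-i}.$$

Interpolate in $n$ with the centered cubic B-spline to obtain a $C^2$ function $\widehat S(x,n)$ of real $n$. Mollifying (2.5) and using $M(k)=1-D|k|^2+O(|k|^4)$ gives
$$\partial_n\widehat S=P+D\ell^2\Delta\widehat S-b\Lambda|\nabla\widehat S|^2+O(1)=P+O(N).$$
For $t\ge3\Lambda^2P$, define $\Phi$ by $\widehat S(x,\Phi/P)=t$. Implicit differentiation yields
$$\Phi_t=P/\partial_n\widehat S,\qquad\nabla\Phi=-\nabla\widehat S+O(\varepsilon N),\qquad\Delta\Phi=-\Delta\widehat S+O(\varepsilon N).$$
Thus $\Phi$ solves (1.2) with residual $O(\varepsilon)$. For earlier times, put $\Phi=\Phi_0+t$. Statement (i) follows from (H) and (2.4).

The functions $\Phi_0+t\pm C\varepsilon\Lambda^2t$ are barriers for $\Psi$, so $|\Phi-\Psi|\le\Lambda^C$ for $t\le3\Lambda^2P$. Afterwards, $\Phi-\Psi$ solves a linear parabolic equation with bounded drift and source $O(\varepsilon)$. The maximum principle proves (ii).

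For (iii), take $p$ from Proposition 2.6. Periodicity gives $S_n(x+L\mathbf e_i)=S_{n-\mathbf k_i}(x)$, so $L\,p\cdot\mathbf e_i=-\mathbf k_i(P+O(N))$.

Suppose that $p\cdot\mathbf e_i\ne0$. Integrating along the lines $(x+\sigma\mathbf e_i,\,t+\sigma p\cdot\mathbf e_i)$ shows that the solution and its time translate by $L|p\cdot\mathbf e_i|$ approach each other exponentially. The solution therefore converges to a time-periodic solution, which depends only on $t-p\cdot x$.

If $p=0$, the solution approaches its spatial mean exponentially. The mean stays near $\Gamma$ and solves the kinetics with exponentially decaying forcing. Contraction of the return map gives convergence to a translate of $\Gamma$. ∎

*Proof of Corollary 1.2.* In the variables $X=\varepsilon x$ and $T$, the function $\psi=(\Psi-t)/P$ solves
$$\psi_T=b\big(1+O(\varepsilon^{2/3})\big)|\nabla\psi|^2+\frac{D\varepsilon^{2/3}}{P_0\Lambda}\Delta\psi.$$
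For Lipschitz data, the vanishing viscosity error is bounded by a constant times the square root of viscosity times time. The Hopf–Lax formula and Theorem 1.1(ii) give the first claim.

After subtracting $\mathbf k\cdot X$ and completing the square, the Hopf–Lax solution has oscillation at most $d/(16bT)$. Since the residual of $\Phi$ is $O(\varepsilon)$ at all later times, this comparison can be restarted at any time. ∎

## 3 The dynamics over one cycle

We prove Proposition 2.4 by treating two objects together. The first is the deviation $(y,\varepsilon Y)=(u,w)-\Gamma(\theta)$, for which we set $\iota=1$. The second is a linearized solution with $\|\mathbf y\|\le1$ on $\mathcal Z$, for which we set $\iota=0$. Both satisfy $|Y|\lesssim N$ and
$$y_t=\Delta y+qy-\varepsilon Y+\iota|p|^2U''(\theta),\qquad Y_t=\tilde gy-\varepsilon\gamma Y.\tag{3.1}$$
Here $q$ and $\tilde g$ are values of $f'$ and $g'$ between $u$ and $U(\theta)$. Each local estimate below shrinks the radius of the cylinder by at most $\ell\Lambda^2$.

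### 3.1 The slow branches and the folds

Call a point *outer* if its phase is at least $\tau/2$ from all jumps. At such a point, let $r_0$ be the smaller of $\varepsilon^{-1/3}\Lambda$ and one quarter of the phase elapsed since the last jump. Let $X_r$ be the diffusion with generator $\Delta$, started at $x$.

**Lemma 3.1.** *At outer points with $t\ge t_1+r_0$,*
$$\frac{y(x,t)}{U'(\theta)}=\int_0^{r_0}\mathbb E\Big[\big(Y-\iota|p|^2U''/\varepsilon\big)(X_r,t-r)\Big]\frac{\nu_\theta(dr)}{G(\theta-r)}+O(\eta).\tag{3.2}$$
*The contribution of $U''$ is $O(1+\log_+(\varepsilon^{-1/3}/s))$. In the setting of Proposition 2.4*(i), *the formula also holds for $t<t_1+r_0$, with upper limit $t-t_1$ and an additional term $O(N_0(|U'|+\varepsilon^{2/3}))$ in $y$.*

*Proof.* Apply the Feynman–Kac formula along $(X_r,t-r)$. Stop at $r=r_0$, or when the path leaves $\mathcal Z$, or when its phase $\theta_r=\theta-r-p\cdot(X_r-x)$ comes within $\tau/4$ of a jump. The variable
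$$\mu=\sup_{r\le r_0}\frac{|X_r-x|}{\sqrt{1+r}}$$
satisfies $\mathbb P(\mu>\sigma)\lesssim\Lambda e^{-c\sigma^2}$.

Before stopping, $|q-f'(U)|\lesssim N(|U'|+\varepsilon^{2/3})$, so (2.1) gives $q\le C/s(\theta_r)$. Also $s(\theta_r)\ge\max\{\tau/4,\,r-C\mu\sqrt{1+r}\}$. Therefore
$$\int q\,dr\le C\Lambda+C\mu^2/\tau,$$
and paths with $\mu>\Lambda$ contribute $O(\varepsilon^\infty)$.

The other paths stop only at $r_0$ or at time $t_1$. For these paths, replacing $q$ by $f'(U(\theta-r))$ changes the exponent by at most
$$C\int_0^{r_0}\Big(|U'(\theta-r)|\big(N+\Lambda\sqrt{1+r}\big)+N\varepsilon^{2/3}\Big)dr\lesssim\eta .$$

Put $m(r)=\exp\int_{\theta-r}^\theta f'(U)$. By (2.1), $m(r_0)=O(\varepsilon^\infty)$. The identity $U''/U'=f'(U)+\kappa$ gives
$$-\varepsilon\,m(r)\,dr=U'(\theta)\,\frac{\nu_\theta(dr)}{G(\theta-r)}.\tag{3.3}$$
This proves (3.2). The bound on the term with $U''$ follows from $|U''|\lesssim\varepsilon+s^{-3}$ and $\kappa\lesssim\varepsilon s^2$.

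For the initial term, use $m(r)\le|U'(\theta)/U'(\theta-r)|$. We also have $m(r)\lesssim1+\varepsilon^{-2/3}|U'(\theta)|$, because $f'(U)<0$ unless $s\lesssim\varepsilon^{-1/3}$. ∎

In particular, $|Y_t|\lesssim N|U'|$ at outer points with $t\ge t_1+r_0$. So $Y$ changes by only $O(\eta)$ on outer time intervals within distance $O(\varepsilon^{-3/4})$ of a jump.

### 3.2 The jumps

Fix $x_1$, place the jump at $\theta=0$, and let
$$\mathcal D=\{|x-x_1|\le\tau^{10},\ |\theta|\le\tau\}\cap\mathcal Z.$$
Its parabolic boundary is contained in the lateral boundary, the entry face $\theta=-\tau$, the exit face $\theta=\tau$, and the bottom $t=t_1$.

**Lemma 3.2.** *Let $|Z|\lesssim N$ and $1\le N_1\lesssim N$.*

(i) *If $u\le V(\theta+Z)+N_1\varepsilon^{2/3}$ on both faces and the bottom, then $u\le V(\theta+Z+\eta)+CN_1\varepsilon^{2/3}$ for $|x-x_1|\le\tau^9$. The analogous lower bound holds.*

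(ii) *Let $\iota=0$ and let the bottom be empty. Suppose that $u=V+O(\eta V'+N\varepsilon^{2/3})$ for $|x-x_1|\le\tau^9$, with $V$ evaluated at $\theta+Z$. Suppose that $y=(\zeta+O(\eta))V'$ on the entry face for a bounded constant $\zeta$, and that $y=O(\varepsilon)$ on the exit face. Then $y=(\zeta+O(\eta))V'+O(\tau^{-5})$ at $x=x_1$.*

*Proof.* (i) Set $\psi=C_1N|x-x_1|^2\tau^{-20}$ and $z=\theta+Z+\psi$, and consider
$$\bar u=V(z)+\tau^{-3}\chi_1(z)+C_1\varepsilon^{2/3}(N_1+\psi)\chi_0(z).$$
For large $C_1$, it dominates $u$ on the parabolic boundary. On the lateral part this follows from $N$-closeness.

In $\bar u_t-\Delta\bar u-f(\bar u)+w$, the correctors produce the positive terms $\tau^{-3}V'+C_1\varepsilon^{2/3}(N_1+\psi)$. These dominate the three errors:

- $O(\varepsilon^{2/3})$, from $w-w_j$;
- $O(N\tau^{-10}(V'+\varepsilon^{2/3}N\tau^3))$, from derivatives of $\psi$;
- $O(\tau^{-4}(V')^2+\varepsilon^{4/3}N^2\tau^6)$, from the quadratic remainder.

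Hence $u\le\bar u$. For $|x-x_1|\le\tau^9$ we have $\psi\lesssim N\tau^{-2}$, and the correctors are $O(\tau^{-2}V'+N_1\varepsilon^{2/3})$. Reversing the signs gives the lower bound.

(ii) We have $(\partial_t-\Delta-f'(u))(y-\zeta V')=O(\eta(V')^2+\varepsilon^{1/2})$. Compare $\pm(y-\zeta V')$ on $|x-x_1|\le\tau^9$ with
$$C_1\eta\chi_2+\big(\tau^{-5}+C_1|x-x_1|^2\tau^{-18}\big)(\chi_0+\tau^3\chi_2).$$
The operator maps $\chi_2$ to $(1+o(1))(V')^2+O(\varepsilon^{1/2})$. It maps $\chi_0+\tau^3\chi_2$ to $(1+o(1))(1+\tau^3(V')^2)$. Derivatives of the prefactor cost $O(\tau^{-6})$. The displayed function is therefore a barrier. ∎

### 3.3 Proof of Proposition 2.4

**Stability.** For (i), let $\bar Y(\sigma,r)$ be the supremum of $|Y|$ over points of $\mathcal Z$ with $\theta\le\sigma$ and $|x-x_0|\le r$. The relevant paths in Lemma 3.1 satisfy $\theta_r\le\theta+C\Lambda^2$. By closeness, $Y$ changes by at most $1$ over a time $C\Lambda^2$ there. Thus at outer points
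$$|y|\lesssim\big(N_0+\bar Y(\theta,r+\ell\Lambda^2)\big)|U'|+N_0\varepsilon^{2/3}\mathbf 1_{t\le t_1+r_0}.$$

In a jump, apply Lemma 3.2(i) with $N_1$ and $\pm Z$ equal to a large multiple of $N_0+\bar Y(-\tau,\cdot)$. On the exit face the hypothesis holds because $u=u^++O(N_0\varepsilon^{2/3}+N\varepsilon)$. We obtain $\int|y|\,dt\lesssim N_1$ across the jump.

Integrating the second equation in (3.1) now gives
$$\bar Y(\sigma,r)\le CN_0+C\int_{\sigma'<\sigma}\bar Y(\sigma',r+2\ell\Lambda^2)\,\omega(d\sigma').$$
Here $\omega$ is $|U'|\,d\sigma'$ on outer phases plus a unit mass at each entry face. Its total mass is bounded. Because the ordering is strict, $j$ iterations give $\bar Y\lesssim N_0+NC^j/j!$. Taking $j=\lceil\Lambda\rceil$ costs only $O(\ell\Lambda^3)\ll R$ in radius and proves (i).

For (ii), closeness gives $|Y|\lesssim N_0$ within time $\varepsilon^{-1/2}$ of the crossing. Lemma 3.1 gives $CN_0$-closeness at time $S_n(x_0)$, and the argument for (i) applies.

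**Along a slow branch.** At distance at least $\varepsilon^{-3/4}$ from the jumps, $|f'(U)|\gtrsim\varepsilon^{1/8}$. Only $r\le\varepsilon^{-1/8}\Lambda^2$ matters in (3.2), so we may freeze the coefficients and the time argument of $Y$. By (3.3),
$$Y_t=-\varepsilon\big[\gamma+g'(|f'|-\Delta)^{-1}\big]Y+O\big((\iota+\eta)|U'|\big).$$
The coefficients may be evaluated on the reduced flow at the phase $\theta(x_0,t)$, since this changes $f'$ and $g'$ by $O(\varepsilon^{1/3})$. They are then independent of $x$.

Hence $Y$ is propagated by the corresponding factor of $B_0$, with error $O(\iota+\eta)$. The omitted ends of the branch change this factor by $O(\varepsilon^{1/8})$. Restriction to the ball costs $O(N/R)$, by the first moment bound.

**Through a fold.** Let $Y^\pm(x)$ be the values of $Y$ when $\theta(x_0,t)=\pm\varepsilon^{-3/4}$. On the entry face we may replace $Y$ by $Y^-$ in (3.2). By the bound on $U'''$, we may also replace $U''(\theta_r)$ by $U''(\theta-r)$. Both replacements cost $O(\eta)$. Integration by parts and (2.1) give
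$$-\int\frac{U''}{\varepsilon G}(-\tau-r)\,\nu_{-\tau}(dr)=\int\log\frac{U'(-\tau)}{U'(-\tau-r)}\,\nu_{-\tau}(dr)+O(\varepsilon^\infty)=\log U'(-\tau)+\tfrac23\Lambda+c_0,$$
where $c_0$ is bounded and independent of $x$.

By Lemma 2.1, $\int e^{r\Delta}\nu_{-\tau}(dr)=E_j+O(\eta)$. Moreover $|\nabla E_jY^-|\lesssim N/\ell$. Thus $y=(\zeta+O(\eta))U'(-\tau)$ on the entire entry face of $\mathcal D$, where
$$\zeta=\frac{E_jY^-(x_1)}{G^-}+\iota|p|^2\Big(\log U'(-\tau)+\tfrac23\Lambda+c_0\Big).$$

**Through the jump.** For $\iota=1$, define $Z$ by $V(-\tau+Z)=U(-\tau)+\zeta U'(-\tau)$. By (2.2), the term $\log U'(-\tau)$ cancels, leaving
$$Z=\frac{E_jY^-(x_1)}{G^-}+\tfrac23\Lambda|p|^2+O(1).$$
Lemma 3.2(i) gives $u=V(\theta+Z)+O(\eta V'+N\varepsilon^{2/3})$. Also $\int|V_p-V_0|\,d\theta\lesssim1$, by (2.2) and exponential decay. The increment of $Y$ across the jump is therefore
$$\int\big(g(u)-g(U)\big)\,dt+O(\eta)=(G^+-G^-)Z+O(1).$$

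For $\iota=0$, the description of $u$ just obtained allows us to use Lemma 3.2(ii), since $V'(-\tau+Z)=(1+O(\eta))U'(-\tau)$. The increment is $(G^+-G^-)\zeta+O(\eta)$. In both cases,
$$\frac{Y^+}{G^+}=\big((1+r_j)E_j-r_j\big)\frac{Y^-}{G^-}+\tfrac23\iota(1+r_j)\Lambda|p|^2+O(\iota+\eta).$$

**The full cycle.** All these convolution operators commute, and they preserve constant values of $Y/G$. Over one cycle, $Y/G$ is multiplied by
$$\rho^{-1}BA=B+\rho^{-1}BK=B+K+O(1/\ell)$$
and is advanced by $\iota b\Lambda|p|^2$. For $\iota=1$, we have $\theta(x,S_n(x))=nP-Y/G+o(1)$ at the section. This proves (iii). Every step uses only earlier times, so the same formulas, stopped at time $t$, prove (iv). ∎

## 4 The dynamics over many cycles

Assume (H) on $[0,t_*]$, with $t_*\le2T_\varepsilon$ unless the solution is periodic. We improve both the tolerance and the slope in (H).

Recurrences are iterated at most $\lceil\ell^2\rceil$ times, on balls of radius $\varepsilon^{-2/3}$. On such a ball $S_n$ varies by $o(P)$, while by Lemma 2.3 the influence of its boundary is negligible.

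### 4.1 Flatness of the phase

Fix $x_0$, and let $n_0$ be the first index with $S_{n_0}(x_0)\ge P/2$. On balls of radius $3R$, $\Phi_0$ is within $C\Lambda^{10}$ of its tangent plane. Proposition 2.4(i) therefore gives
$$S_{n_0}=n_0P-\Phi_0+O(\Lambda^{10}).\tag{4.1}$$

We first remove $B$ from (2.3). Since $\|(B-\rho)K\|\lesssim1/\ell$, the function $Q_n=(B-\rho)S_n$ satisfies $Q_{n+1}=BQ_n+O(1)$. Iterate this $\min\{n-n_0,\lfloor\Lambda^2\rfloor\}$ times and use $\|B^j\|\lesssim e^{-cj}$. As $B+K=A+(B-\rho)$, we find
$$S_{n+1}=P+AS_n-b\Lambda|p|^2+O\big(1+\Lambda^{10}e^{-c(n-n_0)}\big).\tag{4.2}$$
For $S_n\ge2\Lambda^2P$, the same argument gives
$$h_{n+1}=Ah_n+O\big(\eta\sup\|\mathbf y\|\big),\tag{4.3}$$
with the supremum taken over a ball of radius $4R$ and the preceding $2\Lambda^2$ cycles.

**Lemma 4.1.** *If $P\le S_n(x_0)\le t_*-P$, then $S_n$ is within $C\Lambda^{10}$ of an affine function on $\mathbb B(x_0,3R)$.*

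*Proof.* Iterate (4.2) $j=\min\{n-n_0,\lceil\ell^2\rceil\}$ times. The powers of $A$ are bounded, so
$$S_n=jP+A^jS_{n-j}+\sum_{i<j}(\rho^i+K_i)\mathcal E_i+O(\Lambda^{10}),\qquad|\mathcal E_i|\lesssim\Lambda.$$
The terms $\rho^i\mathcal E_i$ sum to $O(\Lambda)$. By Lemma 2.3, the Hessian of $\sum K_i\mathcal E_i$ is $O(\Lambda\ell^{-2}\sum 1/i)=O(\Lambda^2\ell^{-2})$.

If $j=n-n_0$, then (4.1) shows that $A^jS_{n-j}$ is within $C\Lambda^{10}$ of a function with Hessian $O(\Lambda^2\ell^{-2})$. Otherwise, (2.4) gives
$$|\nabla^2K_jS_{n-j}|\lesssim\frac{\ell\sqrt j+N}{\ell^2j}\lesssim\ell^{-2},$$
and $\rho^jS_{n-j}$ is constant up to $O(\varepsilon^\infty)$. Finally, $R^2\Lambda^2\ell^{-2}=\Lambda^{10}$. ∎

### 4.2 A maximum principle for the slope

Group the cycles into blocks of length $J=\lfloor\tau^{1/4}\rfloor$, and put $\delta=\tau^{-1/5}$. Let $t^m=t^0+mJP$, where $t^0\in[2JP,3JP)$ is arbitrary. For a linearized solution, let $H_m(x)$ be the value of $h_n(x)$ at the last crossing up to time $t^m$, and set
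$$\Xi_m(x)=\sup_{t^{m-1}\le t\le t^m}\|\mathbf y(x,t)\|.$$
For these functions we measure length in units of $\ell\sqrt{2DJ}$. We write $\mathcal G$ for convolution with the standard Gaussian, and
$$H^*(x)=\sup_{x'}e^{-|x-x'|}|H(x')|.$$

Iterating (4.3) for $j\le2J$ steps gives $h_{n+j}=A^jh_n$ up to $O(J\eta)$ times the starred norms of the blocks involved. For $j\asymp J$, Lemma 2.3 replaces $A^j$ by a Gaussian with weighted error $O(1/J)$.

Taking $j=\lfloor J/2\rfloor$ and $j+1$ shows that consecutive $h_n$ near time $t^m$ differ by $O(J^{-1}+J\eta)(\Xi_m^*+\Xi_{m+1}^*)$. The dependence of the last crossing index on $x$ is therefore harmless. Taking $j=J+O(1)$ gives the first inequality below. Proposition 2.4(iv) and the weighted bounds on $A^j$ give the second:
$$|H_{m+1}-\mathcal GH_m|\le\delta(\Xi_m^*+\Xi_{m+1}^*),\qquad\Xi_{m+1}\le CH_m^*+\delta(\Xi_m^*+\Xi_{m+1}^*).\tag{4.4}$$

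Define the convex cones
$$\mathcal C(\lambda,\sigma)=\{H>0:\ H(x')\le e^{\lambda|x-x'|+\sigma}H(x)\text{ for all }x,x'\}.$$
Call $\mathbf y$ *admissible at $m$* if $H_m\in\mathcal C(\tfrac12,1)$ and $\Xi_m^*\le C_*H_m$, where $C_*$ is a large constant.

**Lemma 4.2.** *The solutions $\partial_t(u,w)$ and $(\bar p\,\partial_t+\partial_{\mathbf e})(u,w)$, $|\mathbf e|=1$, are admissible at $0$.*

*Proof.* Since $u$ and $w$ are bounded, parabolic regularity and the equation for $\nabla w$ give $\|\mathbf y\|\le\varepsilon^{-C}$ for $t\ge1$. For crossings up to time $3JP$ and $j=\lceil\Lambda^2\rceil$, estimate (2.4) and Lemma 2.3 yield
$$-K_j\partial_{\mathbf e}S_n=K_j\partial_{\mathbf e}\Phi_0+O(JN/\ell)=\partial_{\mathbf e}\Phi_0+o(1).$$

Let $\Xi(t)$ be the supremum of $\|\mathbf y\|$ over $\mathbb R^d\times[t,\min\{t_*,3JP\}]$. Iterating (4.3) $j$ times and using Proposition 2.4(iv) gives
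$$\Xi(t)\le C+\eta\,\Xi(t-4\Lambda^2P).$$
A bounded number of iterations shows that $\Xi(JP/2)\le C$.

For the second solution it follows that $H_0=\bar p+\partial_{\mathbf e}\Phi_0+o(1)$. This function is bounded, is bounded away from zero, and varies by $o(1)$ over bounded distances in the block units. For the first solution, $H_0=1$. ∎

**Lemma 4.3.** *If $\mathbf y$ is admissible at $0$, then $H_m>0$ and $\Xi_m^*\le\frac12C_*H_m$ for $1\le m\le\exp(\delta^{-1/4})$, as long as $t^m\le t_*$. In the periodic case there is an $m_*$ in this range, independent of $\mathbf y$, with $H_{m_*}\in\mathcal C(\frac14,\frac14)$ if $t^{m_*}\le t_*$.*

*Proof.* Suppose that $H_m\in\mathcal C(1,2)$ and $\Xi_m^*\le C_*H_m$. Then $H_m^*\lesssim H_m\lesssim\mathcal GH_m$. Take the starred norm of the second inequality in (4.4) and absorb $\delta\,\Xi_{m+1}^*$. This gives $\Xi_{m+1}^*\le C'H_m$, with $C'$ independent of $C_*$. For large $C_*$ and some $\delta'\asymp\delta$, we conclude that
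$$e^{-\delta'}\mathcal GH_m\le H_{m+1}\le e^{\delta'}\mathcal GH_m,\qquad\Xi_{m+1}^*\le\tfrac12C_*H_{m+1}.\tag{4.5}$$
To close the induction, we show that (4.5) keeps $H_m$ in $\mathcal C(1,2)$.

The Gaussian preserves each cone. It also satisfies
$$\mathcal G^j\,\mathcal C(\lambda,\sigma)\subset\mathcal C\big(\lambda+\sqrt{2\sigma/j},\,0\big).\tag{4.6}$$
To see this, let $\xi$ have probability density proportional to $H(x+\xi)e^{-|\xi|^2/2j}$. Then $\nabla\log\mathcal G^jH(x)=\mathbb E\xi/j$. For every vector $z$,
$$e^{z\cdot\mathbb E\xi}\le\mathbb Ee^{z\cdot\xi}=e^{j|z|^2/2}\,\frac{\mathcal G^jH(x+jz)}{\mathcal G^jH(x)}\le e^{j|z|^2/2+\lambda j|z|+\sigma}.$$
Choosing $z$ parallel to $\mathbb E\xi$ with $|z|=\sqrt{2\sigma/j}$ proves (4.6).

Since $\mathcal G$ is positive, $j$ steps of (4.5) map $\mathcal C(\lambda,\sigma)$ into both
$$\mathcal C(\lambda,\sigma+2\delta'j)\qquad\text{and}\qquad\mathcal C\big(\lambda+\sqrt{2\sigma/j},\,2\delta'j\big).$$
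Let $j_0=\lfloor1/(8\delta')\rfloor$. For $m<j_0$, the first cone suffices.

For larger $m$, split the steps into an initial stretch of length less than $2^{i+1}j_0$, followed by stretches of lengths $2^ij_0,\dots,2j_0,j_0$. Use the first cone on the initial stretch and the second on the others. Each later stretch of length $j$ starts with $\sigma\lesssim\delta j$, so it raises $\lambda$ by only $O(\sqrt\delta)$. Thus
$$H_m\in\mathcal C\big(\tfrac12+C\sqrt\delta\log m,\ \tfrac14\big)\subset\mathcal C(1,2).$$

On a torus of diameter $L'$ in block units, we may instead start from $H_0\in\mathcal C(0,L'+1)$. Omit the initial stretch and choose $2^i\asymp L'+1$. This gives $m_*\lesssim(L'+1)/\delta$ and $H_{m_*}\in\mathcal C(C\sqrt\delta\log m_*,\frac14)$. The claim follows if the constant $c$ in $T_\varepsilon$ is small. ∎

In the periodic case, Lemma 4.3 can be restarted every $m_*$ blocks. Since $t^0$ and $\mathbf e$ are arbitrary, the positivity of $\bar p-\partial_{\mathbf e}S_n$ yields
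$$|\nabla S_n(x)|\le\bar p\qquad\text{whenever }2JP\le S_n(x)\le t_*.\tag{4.7}$$

### 4.3 Proof of Propositions 2.5 and 2.6

Fix $(x_0,t_0)$ with $t_0\le t_*$. If $t_0\le8P$, apply Proposition 2.4(i) with the affine phase tangent to $\Phi_0+t$ at $x_0$. Otherwise, choose $n$ with $S_n(x_0)\in[t_0-4P,t_0-2P]$, and apply Proposition 2.4(ii) with the affine function from Lemma 4.1. Its slope is at most $\bar p+o(1)$, by (2.4) if $S_n(x_0)\le3JP$ and by (4.7) otherwise.

In both cases, the new phase is within $O(N)$ of the one in (H), so the proposition applies. It gives (H) with tolerance $C\Lambda^{10}\le N/2$.

The solution is bounded and uniformly continuous in time, with a modulus depending only on $\varepsilon$. Hence (H) extends beyond $t_*$ by a fixed positive time. It holds at $t_*=0$, and so throughout the asserted interval. Finally, (4.2) gives (2.5). This proves Proposition 2.5.

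For Proposition 2.6, fix $\mathbf e$. Suppose that $(a_+\partial_t+\partial_{\mathbf e})(u,w)$ and $-(a_-\partial_t+\partial_{\mathbf e})(u,w)$ are admissible at some block. This holds initially with $a_\pm=\pm\bar p$.

After $m_*$ blocks, both solutions satisfy the strict bounds of Lemma 4.3. Each therefore remains admissible if we subtract $\frac14(\min H)\,\partial_t(u,w)$. Their two functions $H$ add up to $a_+-a_-$, and each satisfies $\min H\ge e^{-L'-1}\max H$. So the interval $[a_-,a_+]$ can be replaced by a subinterval that is shorter by the factor $1-\frac14e^{-L'-1}$.

These intervals shrink geometrically to a point, and they contain $\partial_{\mathbf e}S_n$. The bound $\Xi_m^*\le C_*H_m\le C_*(a_+-a_-)$ gives the remaining assertion. ∎

## 5 Failure of synchronization

*Proof of Theorem 1.3*(i). Take $\theta_0=-2\varepsilon^{-1/2}$, and suppose that $\Lambda^m$-closeness persists for $C_1\log\Lambda$ cycles. On $\mathbb B(0,\varepsilon^{-1/3})$, put
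$$\sigma_n=S_n-nP-p\cdot x+\theta_0+nb\Lambda|p|^2.$$
Since $Y$ changes by $o(1)$ before the first crossing, $\sigma_0=-\Lambda\cos(k_*\cdot x/\ell)+O(1)$. Proposition 2.4 gives $\sigma_{n+1}=(B+K)\sigma_n+O(1)$.

By Lemma 2.3, $(B+K)^n=A^n+B^n-\rho^n+O(C^n/\ell)$. The spectral radius formula gives $\|A^n\|\le C_\lambda(\lambda|M(k_*)|)^n$ for every $\lambda>1$. Choose $\lambda$ so that $\lambda^n\le\Lambda^{1/2}$ for $n\le C_1\log\Lambda$. Since $B^n-\rho^n$ maps the cosine to $O(C^n/\ell)$, we get
$$\sigma_n=-\Lambda M(k_*)^n\big(\cos(k_*\cdot x/\ell)+o(1)\big)\quad\text{on }\mathbb B(0,R).$$
For large $C_1$, this contradicts closeness.

For an example, take the cubic $f$ and a small fixed $\gamma$. Let $g=-1$ for $u\le u_1^-$ and $g=g_+$ for $u\ge u_2^-$. As $g_+\to\infty$, we have $r_1\to0$, $r_2\asymp g_+$, and $\beta_2\asymp g_+^{1/3}$, while $\beta_1$ is fixed. For fixed $k\neq0$, the first factor of $M$ has a positive limit and the second is of order $-g_+^{2/3}$. ∎

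*Proof of Theorem 1.3*(ii). Suppose that such a solution exists. Consider the jump with minimal speed $c_*$, and fix $1/|p|<c_1<c_2<c_*$. For small $\sigma>0$, the solution of $Q''+c_2Q'+F(Q)=0$ with $Q(0)=u^+-\sigma$ and $Q'(0)=0$ decreases to $u^-$ and crosses it transversally [2]. This persists when $F$ is lowered by a small constant.

Extend the resulting $Q$ by $u^+-\sigma$ for negative arguments. For large $r_*$, the function $Q(|x-x_1|-r_*-c_1t)$ is a subsolution of the lowered equation on the set where it exceeds $u^-$.

On $|\theta|\lesssim\tau$, closeness gives $u>u^-$ and $f(u)-w=F(u)+o(1)$. If $\theta(x_1,0)=\tau/2$, the subsolution starts below $u$, and so it stays below $u$ for times $O(\tau)$. At time $\tau/(c_1|p|-1)$, its plateau contains a point with $\theta=-\tau/2$. There $u=u^-+o(1)$, a contradiction. ∎

## Appendix A. Estimates for the oscillation and the fronts

*Proof of Lemma 2.1.* Away from the folds, the orbit lies exponentially close to a Fenichel manifold, on which $U'=(1+O(\varepsilon))\varepsilon G/f'$. Near a fold, put $\xi=U-u^-$ and $\alpha=f''(u^-)/2$. As a function of $\xi$, the speed $v=U'$ solves
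$$\frac{dv}{d\xi}=f'+\frac{\varepsilon|G|}{v}.$$
The model equation $v_0'=2\alpha\xi+\varepsilon|G^-|/v_0$ has the solution
$$\xi=\frac{\varepsilon^{1/3}\beta}{\alpha}\frac{\mathrm{Ai}'(z)}{\mathrm{Ai}(z)},\qquad v_0=\frac{\varepsilon^{2/3}\beta^2}{\alpha}\frac{\int_z^\infty\mathrm{Ai}^2}{\mathrm{Ai}(z)^2},\qquad z=\varepsilon^{1/3}\beta s_0-\Omega,$$
where $s_0$ is the time to blow-up. It satisfies $v_0\asymp\varepsilon/|\xi|$ for $\xi\le-\varepsilon^{1/3}$, and $v_0\asymp\varepsilon^{2/3}+\xi^2$ otherwise. Also $v_0'>0$, since $v_0''=2\alpha$ at any critical point and $v_0(-\infty)=0$.

Let $\omega=C_1|\xi|+C_2\varepsilon^{1/3}$ with $1\ll C_1\ll C_2$. We claim that $(1\pm\omega)v_0$ are barriers on a small fixed interval around $\xi=0$. The factor produces a term of the favorable sign and of size $\gtrsim\omega(|\xi|+\varepsilon^{1/3})$. The coefficient errors are $O((|\xi|+\varepsilon^{1/3})^2)$. The term $\omega'v_0$ is unfavorable only for $\xi<0$, where $v_0\lesssim\varepsilon^{2/3}$. The Fenichel expansion supplies the ordering at the left endpoint. Hence
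$$v=v_0\big(1+O(|\xi|+\varepsilon^{1/3})\big),\qquad s=s_0+O\big(\log(2+s_0)+\varepsilon^{1/2}s_0^{3/2}\big).$$

This gives the bounds on $U'$ and $f'(U)$ in (2.1), as well as $|f'(U)|\lesssim s^{-1}+\sqrt{\varepsilon s}$. The bounds on $U''$ and $U'''$ follow from $U''=f'U'-\varepsilon G$.

For $\varepsilon^{-1/4}\le r\le\varepsilon^{-1/3}\Lambda$ and $z=\varepsilon^{1/3}\beta r-\Omega$, we obtain
$$\kappa(-\tau-r)=(1+O(\eta))\,\frac{\varepsilon^{1/3}\beta\,\mathrm{Ai}(z)^2}{\int_z^\infty\mathrm{Ai}^2}.$$
The fraction is the hazard rate of the stated density. Both rates have integral $O(\varepsilon^{1/4})$ over $r\le\varepsilon^{-1/4}$, and $O(\Lambda^{3/2})$ over the whole interval. This proves the last claim. ∎

*Proof of Lemma 2.2.* As a function of $V$, the speed $v=V'$ solves $|p|^2vv'=v-F$. At $u^+$, the ratio $v/F$ lies in $[c,1]$. Integrating backward from $u^+$, the function $cF$ is a lower barrier for small $c$, and $2F$ is an upper barrier for small $|p|$.

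The product $|p|v$ increases with $|p|$, and $v/F\to1$ at $u^-$ when $|p|=p_1$. This gives the upper bound for the remaining $p$. So $V'\asymp F(V)$, and consequently $V'(\theta+r)\lesssim(1+r)^2V'(\theta)$ for $r\ge0$. Differentiating
$$V'(\theta)=\int_0^\infty e^{-r}F\big(V(\theta+|p|^2r)\big)\,dr$$
gives the bound on $V''$, and also $|V'''|\lesssim V'$.

In particular, $(v')^2\lesssim F$ below the midpoint. Integrating the identity
$$\frac1F-\frac1v=|p|^2\frac{v'}v+|p|^4\frac{(v')^2}F$$
proves (2.2). The comparison of $U$ with $V_0$ follows from $U'=F(U)+O(\varepsilon^{2/3})$ and $F'(u^+)<0$.

Finally, set
$$q_i(\theta)=\int_0^\infty e^{-r}V'(\theta+|p|^2r)^{1+i}\,dr,\qquad\chi_i=V'\Big(1+\int_{-3\tau}^\theta\frac{q_i}{(V')^2}\Big).$$
The identity $q_i-|p|^2q_i'=(V')^{1+i}$ gives the equation for $\chi_i$. The bounds follow from $q_i\asymp(V')^{1+i}$ and $|q_i'|\lesssim q_i$. ∎

## Appendix B. Properties of the multiplier

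*Proof of Lemma 2.3.* The operator $B_0$ is a fixed element of the unital convolution algebra generated by $L^1$, and its symbol lies in $(0,e^{-\gamma P_0}]$. By the spectral radius formula, some fixed power has norm at most $1/4$. The same power of $B$ has norm at most $1/2$.

For the remaining estimates, rescale $x$ by $\ell$. The function $E$ is entire, and integration by parts gives $E(z)=O(|z|^{-3})$ on right half-planes. Thus $|M(\xi+i\zeta)-\rho|\lesssim(1+|\xi|)^{-6}$ for bounded $\zeta$. By Plancherel's theorem and Cauchy–Schwarz, $K$ and its first two derivatives are integrable against every exponential weight.

In the original variables, this gives $\|\nabla K\|\lesssim1/\ell$. The same argument gives $\|\nabla E_j\|\lesssim1/\ell$. Since $B-\rho$ has zero mass and bounded first moment, $\|(B-\rho)K\|\lesssim1/\ell$.

Now assume (S), and let $|\zeta|\lesssim j^{-1/2}$ with $j$ large. For small $|\xi|$,
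$$\log M(k)=-D\,k\cdot k+O(|k|^4),\qquad k=\xi+i\zeta.$$
For all other $\xi$, condition (S) gives $|M^j-\rho^j|\lesssim e^{-cj}(1+|\xi|)^{-6}$. After a further rescaling by $\sqrt j$, Plancherel's theorem bounds $\nabla^iK_j$ by $C$, and the difference from the Gaussian by $C/j$, in exponentially weighted $L^2$. Cauchy–Schwarz gives the weighted $L^1$ bounds. ∎

**Condition (S) for FitzHugh–Nagumo.** For $k\ne0$, the $j$-th factor of $M$ lies in $(-r_j,1)$. Since $r_1r_2<1$, we have $M<1$ for every system (1.1).

For FitzHugh–Nagumo, put $\alpha_j=|G_j^-|/\sqrt{1-a+a^2}$. Then $\alpha_1+\alpha_2<2/3$, and $\beta_j$ is proportional to $\alpha_j^{1/3}$. The factors of $M$ are $(e_j-\alpha_j)/(1-\alpha_j)$, with $e_j=E(|k|^2/\beta_j)$. Order the indices so that $\alpha_1\le\alpha_2$, and hence $e_1\le e_2$. If only the first factor is negative, then $|M|\le r_1<1/2$. If only the second is negative, then
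$$|M|\le\frac{(\alpha_2-\alpha_1)^2}{4(1-\alpha_1-\alpha_2)}<\frac13 .$$
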